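\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\e}{\epsilon}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[Nilpotent enveloping semigroups]{A short proof that nilpotent enveloping semigroups characterize systems of order $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso showed that a system of order $d$ has a $d$-step topologically nilpotent enveloping semigroup, and proved the converse for $d=2$. Qiu and Zhao extended the converse to every $d$. We give a short proof of these results, in which the converse follows from the Host--Kra--Maass cube criterion by a Baire category argument and an induction on the dimension of the cube. The proof needs only algebraic nilpotency, which answers a question of Donoso.
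\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$. The pointwise closure $E(X)$ of the powers of $T$ is the enveloping semigroup of the system $(X,T)$. Ellis showed that its algebra reflects the dynamics. For instance, a minimal system is equicontinuous exactly when $E(X)$ is an abelian group.

The higher order analogues of minimal equicontinuous systems are the \emph{systems of order $d$}, that is, the minimal inverse limits of $d$-step nilsystems \cite{HK,HKM}. One therefore expects to recognize them by the nilpotency of $E(X)$. Glasner \cite{Gl93} obtained a result of this kind for $d=2$, for systems that are torus extensions of their maximal equicontinuous factor. Donoso \cite{Don} introduced the more restrictive notion of topological nilpotency, in which each term of the lower central series is replaced by a closed subgroup (see Section~\ref{sec:nil}). We prove:

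\begin{thm}\label{thm1}
For a minimal system $(X,T)$ and an integer $d\geq 1$, the following conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ has order $d$;
\item $E(X)$ is a group and is $d$-step topologically nilpotent;
\item $E(X)$ is a group and is $d$-step nilpotent.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is \cite[Theorem 1.1]{Don}. The implication $(2)\Rightarrow(1)$ is due to Donoso for $d=2$, and to Qiu and Zhao \cite{QZ} in general. Whether (3) suffices was left open in \cite{Don} already for $d=2$, and we know of no earlier proof that it does. We also recover the full characterization of systems of order $2$ given in \cite[Theorem 1.2]{Don}.

\begin{thm}[Donoso]\label{thm2}
For a minimal system $(X,T)$, the following conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ has order $2$;
\item $E(X)$ is a group and is $2$-step topologically nilpotent;
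\item $(X,T)$ is a group extension of an equicontinuous system, and $E(X)$ is a $2$-step nilpotent group;
\item $(X,T)$ is an isometric extension of an equicontinuous system, and $E(X)$ is a $2$-step nilpotent group.
\end{enumerate}
\end{thm}

Like the earlier proofs, ours recognizes systems of order $d$ by the cube criterion of Host, Kra and Maass (Theorem~\ref{HKM}). The difficulty is to verify this criterion when $E(X)$ is nilpotent. In \cite{Don} one builds an extension of $X$ with a divisible group of eigenvalues, constructs a nilpotent Polish group acting transitively on it, applies the open mapping theorem, and returns to $X$ because factors of systems of order $2$ have order $2$. In \cite{QZ} one studies the topological commutators of the cube groups of $E(X)$ to show that $X$ is an inverse limit of nilsystems of unspecified steps, and then bounds the step by determining the Furstenberg tower of a nilsystem. The more recent papers \cite{AD,Alv} quote the characterization from these two sources.

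None of these constructions is needed here. We view a cube $(x,\ldots,x,y)$ of dimension $k+1$ in $X$ as a cube of dimension $k$ in $X\times X$. The product system is not minimal, but by Baire's theorem it has a point $w$ such that all cubes starting at $w$ are cubes of the orbit closure of $w$. The group $E(X)\times E(X)$ preserves cubes and acts transitively on $X\times X$, so it moves our cube to $w$. Induction on $k$ then shows that a commutator of length $k+1$ sends $x$ to $y$. This is Proposition~\ref{main}.

Several ingredients come from earlier work, and we prove each of them below. Lemma~\ref{faces}, which gives the direct implication, is a case of \cite[Lemma 3.1]{Don} and has the same proof. The calculus of faces behind it goes back to \cite{HK}. Lemma~\ref{baire} is an observation of Glasner \cite[Theorem 1.1(4)]{Gl14}, who stated it for minimal systems. Minimal subsets of $X\times X$ are used in \cite{Gl93} and \cite{Don}, and the latter notes that two points in a fibre of such a set differ by a commutator. Lowering the order by passing to components of the square is also a familiar device in ergodic theory \cite{HK}. Our contribution is the transport of the cube to a generic point of $X\times X$, and the induction that this makes possible.

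\section{Preliminaries}

\subsection{Systems, factors and extensions}

A \emph{system} $(X,T)$ consists of a nonempty compact metric space $(X,\rho)$ and a homeomorphism $T$ of $X$. It is \emph{minimal} if all its orbits are dense, and \emph{distal} if $\inf_{n\in\Z}\rho(T^nx,T^ny)>0$ whenever $x\neq y$. The square $X\times X$ always carries the transformation $T\times T$. It is distal when $X$ is.

A \emph{factor map} $\pi\colon X\to Y$ is a continuous surjection that intertwines the transformations. We call $X$ a \emph{group extension} of $Y$ if the fibres of $\pi$ are the orbits of a group of homeomorphisms that commutes with $T$ and is compact in the uniform topology. Every such group $K$ defines a factor $X/K$. We call $X$ an \emph{isometric extension} of $Y$ if there is a continuous $T\times T$-invariant function on $\{(x,x'):\pi(x)=\pi(x')\}$ that restricts to a metric on each fibre.

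\subsection{Dynamical cubes}

For $k\geq1$, let $X^{[k]}$ be the space of families $\mathbf x=(x_\e)_\e$ of points of $X$ indexed by $\e\in\{0,1\}^k$. When coordinates are listed, $\vec 0=(0,\ldots,0)$ comes first and $\vec 1=(1,\ldots,1)$ comes last. For any system, minimal or not, the set of \emph{cubes of dimension $k$} is
\[
\Q^{[k]}(X)=\overline{\bigl\{(T^{\vec n\cdot\e}x)_\e : x\in X,\ \vec n\in\Z^k\bigr\}}\subseteq X^{[k]},
\]
where $\vec n\cdot\e=n_1\e_1+\cdots+n_k\e_k$. We work with the closed relation
\[
\R_k(X)=\bigl\{(x,y)\in X\times X:(x,\ldots,x,y)\in\Q^{[k]}(X)\bigr\}.
\]
Replacing $(x,\vec n)$ by $(T^{\vec n\cdot\vec 1}x,-\vec n)$ shows that $\Q^{[k]}(X)$ is invariant under the reflection $\e\mapsto\vec 1-\e$. Hence $(x,y)\in\R_k(X)$ if and only if $(y,x,\ldots,x)\in\Q^{[k]}(X)$, which is the form used in \cite{HKM,Don}. For minimal $X$, the relation $\R_{d+1}(X)$ is known as the regionally proximal relation of order $d$, written $\RP^{[d]}(X)$.

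\subsection{Nilpotent groups and nilsystems}\label{sec:nil}

In a group $G$, put $[g,h]=ghg^{-1}h^{-1}$. Let $G_1=G$, and let $G_{j+1}$ be the subgroup generated by all $[g,h]$ with $g\in G_j$ and $h\in G$. Each $G_j$ is normal, and a surjective homomorphism $G\to H$ maps $G_j$ onto $H_j$. The group is \emph{$d$-step nilpotent} if $G_{d+1}$ is trivial.

If $G$ also carries a topology, let $G_1^{\tp}=G$, and let $G_{j+1}^{\tp}$ be the smallest closed subgroup containing all $[g,h]$ with $g\in G_j^{\tp}$ and $h\in G$. The group is \emph{$d$-step topologically nilpotent} if $G_{d+1}^{\tp}$ is trivial. By induction, $G_j\subseteq G_j^{\tp}$.

A \emph{$d$-step nilsystem} is a translation on $G/\Gamma$, where $G$ is a $d$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. A minimal system has \emph{order $d$} if it is an inverse limit of $d$-step nilsystems. Nilsystems are distal \cite{AGH}, and hence so are systems of order $d$. A system of order $1$ is an inverse limit of rotations on compact abelian groups, so it is equicontinuous.

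\begin{thm}[{\cite[Theorem 1.2]{HKM}}]\label{HKM}
Let $d\geq1$. A minimal system $(X,T)$ has order $d$ if and only if $(x,y)\in\R_{d+1}(X)$ implies $x=y$.
\end{thm}

\subsection{The enveloping semigroup}\label{sec:env}

The \emph{enveloping semigroup} $E(X)$ is the closure of $\{T^n:n\in\Z\}$ in $X^X$ for the topology of pointwise convergence. It is a compact semigroup under composition, its elements commute with $T$, and each map $p\mapsto pq$ is continuous. The orbit closure of a point $x$ is $E(X)x$. We use two classical facts.

\begin{thm}[see \cite{Aus,Ellis}]\label{ellis}
Let $(X,T)$ be a system.
\begin{enumerate}
\item The system is distal exactly when $E(X)$ is a group. In that case every orbit closure is minimal.
\item Every nonempty closed subsemigroup of $E(X)$ contains an idempotent.
\end{enumerate}
\end{thm}

Suppose that $E(X)$ is a group. Then \emph{every nonempty closed subsemigroup $A$ is a subgroup}. Indeed, for $u\in A$ the closed subsemigroup $Au$ contains an idempotent, which must be the identity, and so $u^{-1}\in A$. We write $E_j(X)$ and $E_j^{\tp}(X)$ for the terms of the two central series of $E(X)$.

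A factor map $\pi\colon X\to Y$ induces a continuous homomorphism $\pi^*\colon E(X)\to E(Y)$ with $\pi(ux)=\pi^*(u)\pi(x)$. Likewise, a subsystem $W$ of $X\times X$ gives a continuous homomorphism $u\mapsto(u\times u)|_W$ from $E(X)$ to $E(W)$. Both are surjective, because their images are compact and contain all powers of the transformation.

\section{The enveloping semigroup of a system of order $d$}

For $u\in E(X)$ and $\alpha\subseteq\{0,1\}^k$, let $u^{(\alpha)}\colon X^{[k]}\to X^{[k]}$ apply $u$ to the coordinates in $\alpha$ and leave the others unchanged. For $1\leq j\leq k$, consider the faces
\[
\beta_j=\{\e:\e_j=1\},\qquad \alpha_j=\beta_1\cap\cdots\cap\beta_j.
\]
The map $(T^m)^{(\beta_j)}$ preserves $\Q^{[k]}(X)$, since its effect on $(T^{\vec n\cdot\e}x)_\e$ is to add $m$ to $n_j$. As $\Q^{[k]}(X)$ is closed, it follows that
\begin{equation}\label{facet}
v^{(\beta_j)}\Q^{[k]}(X)\subseteq\Q^{[k]}(X)\quad\text{for all }v\in E(X).
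\end{equation}

\begin{lem}[Donoso]\label{faces}
Let $(X,T)$ be distal and let $1\leq j\leq k$. If $u\in E_j^{\tp}(X)$, then $u^{(\alpha_j)}$ maps $\Q^{[k]}(X)$ into itself. In particular, $(x,ux)\in\R_k(X)$ for all $x\in X$ and $u\in E_k^{\tp}(X)$.
\end{lem}

\begin{proof}
Let $A_j$ be the set of $u\in E(X)$ for which $u^{(\alpha_j)}$ maps $\Q^{[k]}(X)$ into itself. It is a closed subsemigroup containing the identity, hence a closed subgroup. By \eqref{facet}, $A_1=E(X)$. Suppose that $j<k$ and $E_j^{\tp}(X)\subseteq A_j$. For $u\in E_j^{\tp}(X)$ and $v\in E(X)$ we have, coordinate by coordinate,
\[
[u,v]^{(\alpha_{j+1})}=\bigl[u^{(\alpha_j)},v^{(\beta_{j+1})}\bigr].
\]
So $[u,v]\in A_{j+1}$ by \eqref{facet}, and therefore $E_{j+1}^{\tp}(X)\subseteq A_{j+1}$. For the last assertion, note that $\alpha_k=\{\vec 1\}$ and apply $u^{(\alpha_k)}$ to $(x,\ldots,x)$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{thm1}]
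A system of order $d$ is distal, so $E(X)$ is a group. By Lemma~\ref{faces} and Theorem~\ref{HKM}, every element of $E_{d+1}^{\tp}(X)$ fixes every point of $X$. This gives (2). Condition (2) implies (3) because $E_{d+1}(X)\subseteq E_{d+1}^{\tp}(X)$.
\end{proof}

The next lemma is used only to produce the group extension in Theorem~\ref{thm2}. In \cite{Don} it is deduced from an equicontinuity theorem for pointwise compact groups of homeomorphisms. It can also be read off from the cubes.

\begin{lem}\label{compact}
If $(X,T)$ has order $d$, then $K=E_d^{\tp}(X)$ is a group of homeomorphisms and is compact in the uniform topology.
\end{lem}

\begin{proof}
Since $X$ is compact and $K$ is a pointwise compact group, it suffices to show that $(u,x)\mapsto ux$ is continuous on $K\times X$. Let $(u_i,x_i)\to(u,x)$ be a net with $u_ix_i\to z$. We must show that $z=ux$.

Write a point of $X^{[d+1]}$ as two halves, according to the value of $\e_{d+1}$. The face $\alpha_d$ consists of the last vertex of each half. Since $x_i\in E(X)x$, the point $(x,\ldots,x\,;x_i,\ldots,x_i)$ is a cube by \eqref{facet}. By Lemma~\ref{faces}, so is
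\[
(x,\ldots,x,u_ix\,;\,x_i,\ldots,x_i,u_ix_i),
\]
and hence so is the limit $(x,\ldots,x,ux\,;x,\ldots,x,z)$. Applying $(u^{-1})^{(\alpha_d)}$ gives $(x,u^{-1}z)\in\R_{d+1}(X)$. By Theorem~\ref{HKM}, $z=ux$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We first find a point at which the cubes of a system come from a single orbit closure.

\begin{lem}[Glasner]\label{baire}
Let $(Y,S)$ be any system and let $k\geq1$. There is a point $w\in Y$, with orbit closure $W$, such that every $\mathbf y\in\Q^{[k]}(Y)$ with $y_{\vec 0}=w$ belongs to $\Q^{[k]}(W)$.
\end{lem}

\begin{proof}
For each $U$ in a countable base of open sets of $Y^{[k]}$, the set
\[
V_U=\bigl\{y\in Y:(S^{\vec n\cdot\e}y)_\e\in U\text{ for some }\vec n\in\Z^k\bigr\}
\]
is open, so its boundary is nowhere dense. By Baire's theorem, some point $w$ lies on none of these boundaries.

Let $\mathbf y=\lim_i(S^{\vec n_i\cdot\e}z_i)_\e$ be a cube with $y_{\vec 0}=w$, and let $U$ be a basic open set containing $\mathbf y$. Then $z_i\to w$, and $z_i\in V_U$ for large $i$. Thus $w\in\overline{V_U}$, and the choice of $w$ forces $w\in V_U$. So every basic neighbourhood of $\mathbf y$ meets the closed set $\Q^{[k]}(W)$.
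\end{proof}

We now come to the main step. It concerns the ordinary lower central series, with no closures taken.

\begin{prop}\label{main}
Let $(X,T)$ be minimal and distal, and let $k\geq1$. If $(x,y)\in\R_k(X)$, then $y\in E_k(X)x$.
\end{prop}

\begin{proof}
We argue by induction on $k$, for all minimal distal systems at once. The case $k=1$ holds because $E(X)x=X$. Assume the statement for $k$, and let $(x,y)\in\R_{k+1}(X)$.

Identify $X^{[k+1]}$ with $(X\times X)^{[k]}$ by pairing the coordinates $(\e,0)$ and $(\e,1)$, for $\e\in\{0,1\}^k$. Since
\[
(T^{\vec n\cdot\e}z,\,T^{\vec n\cdot\e+m}z)=(T\times T)^{\vec n\cdot\e}(z,T^mz),
\]
this identification sends $\Q^{[k+1]}(X)$ into $\Q^{[k]}(X\times X)$. Hence
\[
\bigl((x,x),(x,y)\bigr)\in\R_k(X\times X).
\]
For $r,s\in\Z$, the homeomorphism $T^r\times T^s$ commutes with $T\times T$, so it preserves the relation $\R_k(X\times X)$. This relation is closed, and therefore
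\begin{equation}\label{move}
\bigl((px,qx),(px,qy)\bigr)\in\R_k(X\times X)\quad\text{for all }p,q\in E(X).
\end{equation}

Take $w$ and $W$ from Lemma~\ref{baire}, applied to $Y=X\times X$. As $X$ is minimal, we can choose $p,q\in E(X)$ with $(px,qx)=w$. The pair in \eqref{move} then belongs to $\R_k(W)$. The system $W$ is minimal and distal, so by the induction hypothesis an element of $E_k(W)$ sends $(px,qx)$ to $(px,qy)$. The surjection $E(X)\to E(W)$ of Section~\ref{sec:env} maps $E_k(X)$ onto $E_k(W)$. Hence there is $u\in E_k(X)$ with
\[
upx=px\qquad\text{and}\qquad uqx=qy.
\]
Put $a=p^{-1}up\in E_k(X)$ and $g=q^{-1}p$. Then $ax=x$, and
\[
y=q^{-1}uq\,x=gag^{-1}x=gag^{-1}a^{-1}x=[g,a]\,x.
\]
Since $[g,a]=[a,g]^{-1}\in E_{k+1}(X)$, the induction is complete.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{thm1}]
As $E(X)$ is a group, $X$ is distal. If $(x,y)\in\R_{d+1}(X)$, then Proposition~\ref{main} gives $y\in E_{d+1}(X)x=\{x\}$. By Theorem~\ref{HKM}, $X$ has order $d$.
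\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Theorem~\ref{thm1} gives $(1)\Leftrightarrow(2)$ and $(4)\Rightarrow(1)$.

$(1)\Rightarrow(3)$. By Theorem~\ref{thm1}, $E(X)$ is a $2$-step nilpotent group. Let $K=E_2^{\tp}(X)$. By Lemma~\ref{compact}, the quotient map $\pi\colon X\to Y=X/K$ is a group extension. The surjection $\pi^*$ is trivial on $K$, which contains $E_2(X)$, so $E(Y)$ is an abelian group. By Theorem~\ref{thm1}, the minimal system $Y$ has order $1$, and thus it is equicontinuous.

$(3)\Rightarrow(4)$. Let $\pi\colon X\to X/K$ be any group extension. The formula $\rho'(x,x')=\sup_{n\in\Z}\rho(T^nx,T^nx')$ defines an invariant metric on the set $X$. For $u\in K$, minimality gives
\[
\rho'(x,ux)=\sup_{n\in\Z}\rho(T^nx,uT^nx)=\max_{z\in X}\rho(z,uz),
\]
which is a continuous function of $(x,u)\in X\times K$. By compactness, $(x,u)\mapsto(x,ux)$ is a quotient map onto $\{(x,x'):\pi(x)=\pi(x')\}$. So $\rho'$ is continuous on this set, and the extension is isometric.
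\end{proof}

\section{Further comments}

Neither Lemma~\ref{faces} nor Proposition~\ref{main} assumes nilpotency or uses Theorem~\ref{HKM}. Together they describe the regionally proximal relations of every minimal distal system.

\begin{cor}\label{orbits}
Let $(X,T)$ be minimal and distal. For all $k\geq1$ and $x\in X$,
\[
\{y\in X:(x,y)\in\R_k(X)\}=E_k(X)x=E_k^{\tp}(X)x.
\]
\end{cor}

\begin{proof}
The first set is contained in the second by Proposition~\ref{main}, and the second is contained in the third. The third is contained in the first by Lemma~\ref{faces}.
\end{proof}

When $E(X)$ is topologically nilpotent, the description by $E_k^{\tp}(X)$ is \cite[Theorem 1.4]{QZ}. Descriptions by closed subgroups associated with the universal minimal system appear in \cite{AD,Alv}. Corollary~\ref{orbits} shows that in the distal case the abstract commutator subgroups are enough.

Finally, the proofs of Lemma~\ref{faces}, Lemma~\ref{baire} and Proposition~\ref{main} use no property of the acting group $\Z$ other than commutativity. They apply unchanged to an action $(T^n)_{n\in\Lambda}$ of any abelian group $\Lambda$ on a compact metric space, with $\vec n$ ranging over $\Lambda^k$. For a minimal distal action of this kind, $\R_{d+1}(X)$ is therefore the diagonal if and only if $E(X)$ is $d$-step nilpotent, and if and only if $E(X)$ is $d$-step topologically nilpotent. The extension of the characterization to $\Z^m$ and to general abelian groups is mentioned as unknown in the introductions of \cite{AD,Alv}.

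\end{document}
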